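\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\id{\operatorname{Id}}
\newcommand\tr{\operatorname{tr}}
\newcommand\sech{\operatorname{sech}}
\newcommand\rmd{\mathrm{d}}
\newcommand\rmi{\mathrm{i}}
\newcommand\rme{\mathrm{e}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\title{The Painlev\'e property in the nonholonomic Suslov problem:\\
An elementary proof, the scattering angle and first integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the criterion of Fedorov, Maciejewski and Przybylska
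for all solutions of the Poisson equations in the Suslov problem to be
meromorphic. It needs only the eigenvalues of three orthogonal monodromy
matrices. It also corrects the criterion: the integer $p$ that appears there
must be odd, and for even $p$ logarithms are always present.

The same eigenvalues give the scattering angle and decide Liouvillian
solvability for an arbitrary inertia tensor. The extra polynomial integral for
odd $p$ is obtained from a telescoping sum. No special functions are used.
\end{abstract}

\noindent{\small AMS Subject Classification 70F25; 37J60; 34M35; 70E40}

\section{Introduction}

Once the angular velocity $\omega(t)$ of a rigid body is known, its attitude in
space is recovered from the Poisson equations
\begin{equation}\label{Poisson}
\dot\gamma=\gamma\times\omega(t).
\end{equation}
In the problem of Suslov \cite{Su} the body turns about a fixed point, and one
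component of $\omega$ in the body frame is constrained to vanish. Then
$\omega(t)$ is elementary and tends to opposite vectors as $t\to\pm\infty$, so
all the difficulty lies in \eqref{Poisson}.

Fedorov, Maciejewski and Przybylska \cite{FMP} characterized the inertia tensors
for which every solution of \eqref{Poisson} is meromorphic. Their proof combines
the Kovalevskaya--Lyapunov method with a local normal form. For tensors with
$I_{13}=0$ they also reduced \eqref{Poisson} to the equation for ${}_3F_2$. From
it they obtained the angle between the limit axes of rotation and, in special
cases, explicit solutions and an extra integral. The integrability and the
scattering were discussed further in \cite{BKM}; for generalizations of the
problem see \cite{GMMP,MP}.

Our aim is a simpler proof of the characterization, \cite[Theorem~3.2]{FMP}.
One point must be made at the outset. That theorem allows a certain parameter
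$p$ to be any nonzero integer, and \emph{in this form it is false}. We prove its
``only if'' part, prove its ``if'' part for every odd $p$, and disprove the
latter for every even $p$. The correction agrees with Conjecture~1 of the same
paper, which rests on computations for $p\le10$. All references to \cite{FMP}
are to its arXiv text; we have not compared this with the journal version.

The proof starts from the substitution $s=\sinh t$, which leaves only three
singular points. This substitution is known in the theory of two-level quantum
systems. The spinor form of the resulting equation \eqref{Fuchs} is a model
whose transition probability was computed by Carroll and Hioe \cite{CH} from the
Riemann--Papperitz equation; see the appendix of \cite{KNL}. Kato, Nakamura and
Lakshmanan \cite{KNL}, following Ishkhanyan \cite{Ish}, used $\sinh t$ for a
related model and expressed the transition probability through a monodromy
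matrix, which they found from Euler integrals. The substitution, and the contour
in Section~4, are thus not ours. What we add is that orthogonality makes it
unnecessary to compute any monodromy matrix: the eigenvalues, which can be read
off from the residues, are enough.

\paragraph{Contents of the paper.}
Section~2 recalls the solutions of the Euler equations. Section~3 contains the
main theorem and its complete proof. The last three sections are independent of
one another and give short proofs of other results of \cite{FMP}. The scattering
angle is found in Section~4, and Liouvillian solvability is settled in
Section~5, in both cases without the restriction $I_{13}=0$. The polynomial
first integral is constructed in Section~6.

\section{Generic solutions of the Euler equations}

We keep the setting of \cite{FMP}. The constraint is $\omega_3=0$. The inertia
tensor $\mathbb I=(I_{ij})$ is positive definite, with $I_{12}=0$,
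$(I_{13},I_{23})\ne(0,0)$ and $\det\mathbb I=1$. Hence
\[
D:=I_{11}I_{23}^2+I_{22}I_{13}^2=I_{11}I_{22}I_{33}-1>0 .
\]
With $L(\omega)=I_{13}\omega_1+I_{23}\omega_2$ and
$J\omega=(I_{22}\omega_2,-I_{11}\omega_1,0)$, the Euler equations are
\begin{equation}\label{Euler}
\dot\omega=L(\omega)\,J\omega .
\end{equation}
The system \eqref{Poisson}, \eqref{Euler} has the integrals
$F_1=I_{11}\omega_1^2+I_{22}\omega_2^2$ and $F_2=\langle\gamma,\gamma\rangle$.
The scalar product $\langle\cdot,\cdot\rangle$ is extended to $\C^3$ bilinearly.

The real vectors
\[
u=\frac{(I_{23},-I_{13},0)}{D},\qquad
v=\pm\frac{(I_{22}I_{13},\,I_{11}I_{23},\,0)}{D\sqrt{I_{11}I_{22}}}
\]
satisfy $L(u)=0$, $L(v)Jv=u$ and $L(v)Ju=-v$. So they are linearly independent,
and
\begin{equation}\label{omega}
\omega(t)=u\tanh t+v\sech t
\end{equation}
solves \eqref{Euler}. The two signs of $v$ give the two arcs of the ellipse
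$F_1=1/D$ that join the equilibria $-u$ and $u$. By homogeneity, every
non-stationary real solution has the form $A\,\omega(At+t_0)$ with $A>0$, and
the corresponding solutions of \eqref{Poisson} are $\gamma(At+t_0)$. It is
therefore enough to study \eqref{Poisson} with the coefficients \eqref{omega}.

Everything will be expressed through two numbers, $a=|u|>0$ and $p\in\C$, where
\begin{equation}\label{p}
p^2=\langle v+\rmi u,v+\rmi u\rangle=|v|^2-a^2+2\rmi\langle u,v\rangle .
\end{equation}
The sign of $p$ plays no role. Since
\[
v+\rmi u=\frac{\bigl(\rmi/\sqrt{I_{11}},\ \pm1/\sqrt{I_{22}},\ 0\bigr)}
{\sqrt{I_{11}}\,I_{23}\pm\rmi\sqrt{I_{22}}\,I_{13}},
\]
we have
\begin{equation}\label{pI}
p^2=\frac{I_{11}-I_{22}}
{I_{11}I_{22}\bigl(\sqrt{I_{11}}\,I_{23}\pm\rmi\sqrt{I_{22}}\,I_{13}\bigr)^2}.
\end{equation}

\begin{remark}
Equations \eqref{Euler} are those of \cite{FMP}. The Lagrange--d'Alembert
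principle gives them with an additional factor $-1/(I_{11}I_{22})$ on the right;
see \cite{GMMP}. This multiplies $u$ and $v$ by $-I_{11}I_{22}$. Our proofs use
only \eqref{omega} and the independence of $u$ and $v$. Hence all statements
made in terms of $a$ and $p$ hold for those equations too, once $a$ and $p$ are
multiplied by $I_{11}I_{22}$.
\end{remark}

\section{Painlev\'e property}

\begin{problem}
Find all inertia tensors for which every solution of \eqref{Poisson},
\eqref{omega} extends to a meromorphic function of $t\in\C$.
\end{problem}

\begin{theorem}\label{main}
Every solution of \eqref{Poisson}, \eqref{omega} is meromorphic in $\C$ if and
only if $p$ is an odd integer. Equivalently, for some odd integer $p$, either
\begin{align}
I_{13}&=0\quad\text{and}\quad
\frac{I_{11}-I_{22}}{I_{11}I_{22}(I_{11}I_{22}I_{33}-1)}=p^2,
\qquad\text{or}\label{c1}\\
I_{23}&=0\quad\text{and}\quad
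\frac{I_{11}-I_{22}}{I_{11}I_{22}(I_{11}I_{22}I_{33}-1)}=-p^2.\label{c2}
\end{align}
\end{theorem}

The two formulations agree by \eqref{pI}. Indeed, $p^2$ can be real and nonzero
only when $I_{13}I_{23}=0$, and the square in the denominator equals $D$ for
$I_{13}=0$ and $-D$ for $I_{23}=0$. We now prove the first formulation.

\subsection{Reduction to three singular points}

Let $K(w)$ be the skew-symmetric matrix of the map $\gamma\mapsto\gamma\times w$.
Its eigenvalues are $0$ and $\pm\rmi\sqrt{\langle w,w\rangle}$. In the variable
$s=\sinh t$, equations \eqref{Poisson}, \eqref{omega} become
\begin{equation}\label{Fuchs}
\frac{\rmd\gamma}{\rmd s}=\frac{K(su+v)}{1+s^2}\,\gamma .
\end{equation}
Let $M_+$ and $M_-$ be the monodromy matrices of simple positive loops around
$\rmi$ and $-\rmi$, based at $0$ and chosen so that $M_+M_-$ corresponds to a
large circle. The scalar product of two solutions is constant, so
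$M_\pm^T=M_\pm^{-1}$.

\begin{lemma}\label{eig}
The eigenvalues of $M_+$, $M_-$ and $M_+M_-$ are, respectively,
\[
\{1,\rme^{\pi\rmi p},\rme^{-\pi\rmi p}\},\qquad
\{1,\rme^{\pi\rmi\bar p},\rme^{-\pi\rmi\bar p}\},\qquad
\{1,\rme^{2\pi a},\rme^{-2\pi a}\}.
\]
\end{lemma}

\begin{proof}
On the circle $s=\pm\rmi+r\rme^{\rmi\varphi}$ the system reads
$\rmd\gamma/\rmd\varphi=(\rmi B+O(r))\gamma$, where $B=K(v\pm\rmi u)/(\pm2\rmi)$
is the residue. The monodromy along this circle tends to $\exp(2\pi\rmi B)$ as
$r\to0$, while its characteristic polynomial does not depend on $r$. So $M_\pm$
has the eigenvalues of $\exp(2\pi\rmi B)$. The same argument applies to the
circles $s=r\rme^{\rmi\varphi}$, $r\to\infty$, with $B=K(u)$. The three matrices
$B$ have the eigenvalues $\{0,\pm p/2\}$, $\{0,\pm\bar p/2\}$ and
$\{0,\pm\rmi a\}$.
\end{proof}

\begin{lemma}\label{inv}
All solutions of \eqref{Poisson}, \eqref{omega} are meromorphic in $\C$ if and
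only if $M_+^2=M_-^2=\id$.
\end{lemma}

\begin{proof}
The singular points are $t_k=\pi\rmi(k+\frac12)$, $k\in\Z$. They are simple
poles of $\omega$, so by Gronwall's inequality solutions grow at most like a
power of $|t-t_k|^{-1}$ along rays ending at $t_k$, uniformly in the direction.
Thus a solution is meromorphic as soon as it is single-valued. All solutions are
single-valued exactly when the monodromy around each $t_k$ is trivial. Since
$\sinh t-(-1)^k\rmi$ has a double zero at $t_k$, this monodromy is conjugate to
$M_+^2$ for even $k$ and to $M_-^2$ for odd $k$.
\end{proof}

\subsection{Necessary conditions---the product of the monodromies}

Suppose that $M_+^2=M_-^2=\id$. By Lemma~\ref{eig}, $\rme^{\pi\rmi p}=\pm1$, so
$p$ is an integer. If $p$ were even, $M_+$ and $M_-$ would be involutions with
the single eigenvalue $1$, and so both would equal $\id$. But their product has
the eigenvalue $\rme^{2\pi a}\ne1$. Hence $p$ is odd.

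\subsection{Sufficient conditions---orthogonality}

Suppose that $p$ is odd, and let $M$ be $M_+$ or $M_-$. By Lemma~\ref{eig}, $M$
has eigenvectors with the eigenvalues $1$ and $-1$. Both are annihilated by
$M-M^{-1}=M-M^T$, which therefore has rank at most one. A skew-symmetric matrix
has even rank, so $M=M^{-1}$. By Lemma~\ref{inv}, this completes the proof of
Theorem~\ref{main}.\hfill$\square$

\begin{remark}
For even $p$ the matrices $M_\pm$ are unipotent. Neither is the identity,
because their product is not unipotent. Hence $M_\pm^2\neq\id$, and logarithms
occur at every pole $t_k$. This is the behaviour predicted, for an associated
second order equation, in \cite[Conjecture~1]{FMP}. A concrete counterexample to
the printed form of \cite[Theorem~3.2]{FMP} is
\[
I_{11}=\tfrac54,\quad I_{22}=1,\quad I_{33}=\tfrac{21}{25},\quad
I_{23}=\tfrac15,\quad I_{13}=0,
\]
for which $\det\mathbb I=1$ and \eqref{c1} holds with $p=2$.

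The gap is in the proof of \cite[Theorem~3.5]{FMP}. The transformation
$\operatorname{diag}(\tau^{2p},\tau^p,1)$, $\tau=t-\pi\rmi/2$, used there
multiplies the $(1,2)$ entry of the system by $\tau^{-p}$, and this entry has
only a simple zero. The new residue is taken to be scalar. In fact it has a
nonzero nilpotent part for $p=2$, and for $p>2$ the pole is no longer simple.
\end{remark}

\section{Steady-state rotations and the scattering angle}

As $t\to\pm\infty$ the body approaches uniform rotations about the axis
$e_1=u/a$, which is fixed in the body. Let $\Gamma(t)\in\mathrm{SO}(3,\R)$ be
the fundamental matrix of \eqref{Poisson} with $\Gamma(0)=\id$. The position of
the axis in space is $\nu(t)=\Gamma(t)^Te_1$. Its derivative
$\Gamma(t)^T(v\times e_1)\sech t$ is integrable, so the limits $\nu(\pm\infty)$
exist. Denote by $\Delta\psi\in[0,\pi]$ the angle between them.

\begin{theorem}\label{angle}
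The angle $\Delta\psi$ is the same for all non-stationary motions of the body,
and
\begin{equation}\label{ang}
\cos^2\frac{\Delta\psi}{2}=
\left(\frac{\Re\cos(\pi p/2)}{\cosh(\pi a/2)}\right)^2+
\left(\frac{\Im\cos(\pi p/2)}{\sinh(\pi a/2)}\right)^2 .
\end{equation}
In particular, $\Delta\psi=\pi$ if and only if $p$ is an odd integer.
\end{theorem}

\begin{proof}
Continue the solutions of \eqref{Fuchs} from $-r$ to $r=\sinh T>1$ along the
real axis, and then back to $-r$ along the upper half-circle. The first part
acts by the real rotation $U_r=\Gamma(T)\Gamma(-T)^{-1}$; let $V_r$ be the
matrix of the second part. The loop goes once around $\rmi$, so
Lemma~\ref{eig} gives
\begin{equation}\label{trace}
1+\tr(V_rU_r)=4\cos^2(\pi p/2).
\end{equation}
Complete $e_1$ to a positive orthonormal frame, and let $R_j(\alpha)$ be the
rotation about $e_j$ through an angle $\alpha\in\C$. As in the proof of
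Lemma~\ref{eig}, $V_r\to\exp(\pi\rmi K(u))=R_1(-\pi\rmi a)$ as $r\to\infty$.
By compactness, $U_r$ converges along a sequence to a real rotation $U$. Since
$\langle U_re_1,e_1\rangle=\langle\nu(-T),\nu(T)\rangle\to\cos\Delta\psi$, the
Euler decomposition of $U$ is $R_1(\chi_1)R_3(\Delta\psi)R_1(\chi_2)$ with real
$\chi_1,\chi_2$.

Put $\chi=\chi_1+\chi_2$ and pass to the limit in \eqref{trace}. The identity
\[
1+\tr\bigl(R_1(\alpha)R_3(\theta)\bigr)=(1+\cos\alpha)(1+\cos\theta),
\]
with $\alpha=\chi-\pi\rmi a$ and $\theta=\Delta\psi$, yields
\[
\pm\cos\frac{\pi p}{2}=\cos\frac{\Delta\psi}{2}
\left(\cos\frac\chi2\cosh\frac{\pi a}{2}
+\rmi\sin\frac\chi2\sinh\frac{\pi a}{2}\right).
\]
Taking real and imaginary parts and eliminating $\chi$, we get \eqref{ang}.
Rescaling time does not change $\Delta\psi$. Changing the sign of $v$ replaces
$p$ by $\bar p$, which does not change \eqref{ang}.
\end{proof}

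For $I_{13}=0$ the number $\cos(\pi p/2)$ is real, and \eqref{ang} becomes
\[
\cos\frac{\Delta\psi}{2}=\frac{|\cos(\pi p/2)|}{\cosh(\pi a/2)} .
\]
This is \cite[Theorem~5.4]{FMP}, where $a=p/d$ with $d^2=I_{11}/I_{22}-1$, and
$d$ is misprinted as $q$. The general formula answers the question about the
angle for the tensors left aside there. It should be viewed as the rigid body
counterpart of the transition probability in \cite{CH}.

\section{Solvability analysis}

The function $\rme^t$ is algebraic over $\C(s)$, so solvability in Liouvillian
functions means the same for \eqref{Poisson} over $\C(\rme^t)$ and for
\eqref{Fuchs} over $\C(s)$. Let $G$ be the differential Galois group of
\eqref{Fuchs}, and $G^0$ its identity component. In this section only, we use
three classical theorems.
\begin{itemize}
\item All solutions are Liouvillian if and only if $G^0$ is solvable
\cite[Chapter~1]{PS}.
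\item For a system with only regular singular points, $G$ is the Zariski closure
of the monodromy group \cite[Chapter~5]{PS}. Thus $G\subset\mathrm{SO}(3,\C)$.
\item A connected solvable linear algebraic group acting on a nonempty
projective variety has a fixed point \cite[\S10]{Bo}.
\end{itemize}

\begin{theorem}\label{Liouv}
All solutions of \eqref{Poisson}, \eqref{omega} are Liouvillian if and only if
$p$ is an odd integer.
\end{theorem}

\begin{proof}
For odd $p$ the monodromy group is generated by two involutions. It then has a
cyclic subgroup of index at most two, so $G^0$ is abelian.

Conversely, let $G^0$ be solvable. The set $X$ of its fixed points on the conic
$\langle w,w\rangle=0$ in $\mathbb{CP}^2$ is nonempty, and $G$ preserves $X$
because $G^0$ is normal. Let $w_+,w_0,w_-$ be eigenvectors of $M_+M_-$ with the
eigenvalues $\rme^{2\pi a},1,\rme^{-2\pi a}$. By orthogonality of this matrix,
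all their scalar products vanish except $\langle w_+,w_-\rangle$ and
$\langle w_0,w_0\rangle$, and these two are nonzero. Since $G^0$ contains a
positive power of $M_+M_-$, we get $X\subset\{[w_+],[w_-]\}$.

Suppose that $M_+$ and $M_-$ both fix a point of $X$. Then $\rme^{2\pi a}$ or
$\rme^{-2\pi a}$ is the product of an eigenvalue of $M_+$ and an eigenvalue of
$M_-$. Comparing absolute values gives $a\le|\Im p|$. On the other hand,
$|\langle u,v\rangle|<a|v|$, so \eqref{p} implies $|p^2|<|v|^2+a^2$ and
\[
2(\Im p)^2=|p^2|-\Re (p^2)<2a^2,
\]
a contradiction. Hence one of the matrices $M_\pm$ sends $w_+$ to $\alpha w_-$
and $w_-$ to $\beta w_+$ for some $\alpha,\beta$. It preserves
$\langle w_+,w_-\rangle$, so $\alpha\beta=1$ and it has the eigenvalue $-1$. By
Lemma~\ref{eig}, $p$ is odd.
\end{proof}

This contains \cite[Theorem~5.9]{FMP}, which concerns even $p$ and whose proof
depends on Conjecture~1 there. The result could also be obtained from Kimura's
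classification of the solvable Riemann equations \cite{Ki}.

\section{Explicit meromorphic solutions and first integrals}

Let $p$ be a positive odd integer. By \eqref{p}, $\langle u,v\rangle=0$ and
$|v|^2=p^2+a^2$. Define linear forms $x,y$ on the plane $\omega_3=0$ by
$\omega=xu+yv$. For odd $n\geq1$ put
\begin{gather*}
P_n=xy^{n-1}u+\frac{y^n}{n^2+a^2}\,\bigl(a^2v-n\,u\times v\bigr),\\
c_1=1,\qquad c_{n+2}=\frac{n}{n+1}\cdot\frac{n^2-p^2}{n^2+a^2}\,c_n .
\end{gather*}

\begin{theorem}[{cf.\ \cite[Theorem~6.2]{FMP}}]
The homogeneous vector polynomial of degree $p$
\[
P(\omega)=\sum_{n=1,3,\dots,p}c_n\,(x^2+y^2)^{(p-n)/2}\,P_n
\]
gives a meromorphic solution $P(\omega(t))$ of \eqref{Poisson}. The function
$F_3=\langle P(\omega),\gamma\rangle$ is a first integral of \eqref{Poisson},
\eqref{Euler}, functionally independent of $F_1$ and $F_2$.
\end{theorem}

\begin{proof}
Along \eqref{omega} we have $x^2+y^2=1$, $\dot x=y^2$ and $\dot y=-xy$. Hence
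\[
\frac{\rmd}{\rmd t}(xy^{n-1})=ny^{n+1}-(n-1)y^{n-1},\qquad
\frac{\rmd}{\rmd t}\,y^n=-nxy^n .
\]
We expand $\dot P_n-P_n\times\omega$ in the basis $u,v,u\times v$, using
$(u\times v)\times u=a^2v$ and $(u\times v)\times v=-(p^2+a^2)u$. The last two
components cancel, and what remains is
\[
c_n\bigl(\dot P_n-P_n\times\omega\bigr)
=\bigl[(n+1)c_{n+2}\,y^{n+1}-(n-1)c_n\,y^{n-1}\bigr]u .
\]
The sum over $n=1,3,\dots,p$ telescopes to zero, because $c_{p+2}=0$. So
$\dot P=P\times\omega$ along \eqref{omega}.

It follows that $\dot F_3$ vanishes for all $\gamma$ when $\omega$ lies on the
arc \eqref{omega}. As $\dot F_3$ is a polynomial, homogeneous in $\omega$, it
vanishes identically. Finally, at $\omega=u$, $\gamma=v$ the gradients of $F_2$
and $F_3$ with respect to $\gamma$ are $2v$ and $u$, while $F_1$ depends on
$\omega$ alone and $\rmd F_1\ne0$. This proves independence.
\end{proof}

\section{Conclusion}

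Three properties of the Suslov problem turn out to be equivalent: all solutions
are meromorphic; all solutions are Liouvillian; the axis of the limit rotations,
as a directed line of the body, is exactly reversed in space. Each holds
precisely when $p$ is odd, that is, when $M_+$ and $M_-$ are half-turns. In
particular, the meromorphic but non-Liouvillian case described in the conclusion
of \cite{FMP} does not occur.

\end{document}
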